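\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A Short Proof of the Zhou--Luo Razumikhin Criteria for Time-Varying
Stochastic Time-Delay Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Razumikhin theorem of Zhou and Luo on $p$th moment input-to-state
stability of stochastic time-delay systems with Markovian switching is
revisited. The theorem allows an indefinite time-derivative of the Lyapunov
function. It is proved here, under the original gain condition, by a single
estimate of an exponentially weighted supremum, with no iteration over time
windows. The same estimate gives the integral input-to-state and
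Krasovskii-type criteria, with explicit constants. The mode index in the
hypotheses is understood as the current state of the Markov chain. An example
shows that some such convention is necessary: if the index is frozen and the
expectations are unconditional, the theorem is false.
\end{abstract}

\section{Introduction}

Delays, noise and time-varying parameters often occur together in control
systems. The Razumikhin method is attractive in this situation because it
needs only a function of the present state. It was developed for stochastic
functional differential equations in \cite{Mao96}, and versions with Markovian
switching can be found in \cite{HM09} and \cite{MY06}. These results ask for a
negative derivative under the Razumikhin condition. Indefinite derivatives were
admitted in \cite{PZ10}, provided that the growth rate has an integrable
positive part.

The uniformly stable functions of \cite{Zhou16} made that restriction
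unnecessary. They were applied to deterministic time-delay systems by Zhou and
Egorov \cite{ZE16}, and to stochastic systems with inputs and Markovian
switching by Zhou and Luo \cite{ZL16}. Related criteria were obtained by
strictification in \cite{MM17}, and impulsive systems were treated in
\cite{PHC23}. The approach of \cite{ZE16,ZL16} rests on a comparison principle
over a window of length $T$. This bounds the Lyapunov function by its own
earlier values, so a recursion and an initial window remain to be dealt with.

In the present paper we prove the main theorem of \cite{ZL16} (Theorem 1
there) without these steps. We show that one number $Z$, a weighted supremum of
the mean Lyapunov function over the whole past, satisfies
$Z\leq \text{data}+\kappa Z$ with $\kappa<1$. The ingredients are classical.
The view of Razumikhin theorems as small-gain theorems is due to Teel
\cite{Teel98}, and exponentially weighted suprema were used by Mao
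\cite{Mao96}. Integration from the last crossing of a level is a standard
device, for example for impulsive delay systems \cite{WL07}, and it is also the
idea behind the comparison principles of \cite{ZE16,ZL16}. Our observation is
that, once the weight is in place, a single constant level serves for the whole
trajectory.

Section \ref{sec2} fixes the setting and proves the estimate. The
Razumikhin-type and Krasovskii-type theorems are deduced in Sections
\ref{sec3} and \ref{sec4}. Section \ref{sec5}, which is not needed for these
proofs, examines the frozen reading of the mode index, and Section \ref{sec6}
concludes.

\section{\label{sec2}Problem Formulation and Preliminaries}

\subsection{Problem Formulation}

Let $J=[0,\infty)$, $\tau\geq0$ and $p>0$. We write $\Vert\phi\Vert$ for the
supremum norm on $\mathbf{C}([-\tau,0],\mathbf{R}^{n})$ and
$\Vert u\Vert_{[t_0,t]}$ for the supremum of $|u|$ on $[t_0,t]$. The convex and
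the concave functions of class $\mathcal{K}_\infty$ form the classes
$\mathcal{VK}_\infty$ and $\mathcal{CK}_\infty$. On a filtered probability
space satisfying the usual conditions, let $w$ be a Brownian motion and $r$ an
independent right-continuous Markov chain on $\mathbf{S}=\{1,\dots,N\}$ with
generator $\Gamma=(\gamma_{ij})$. Put $r(s)=r(0)$ for $s<0$. Consider the
stochastic functional differential equation (SFDE)
\begin{equation}
\dd x(t)=f(t,x_t,r(t),u(t))\,\dd t+g(t,x_t,r(t),u(t))\,\dd w(t),
\quad t\geq t_0\in J, \label{sys}
\end{equation}
where $x_t(\theta)=x(t+\theta)$ for $\theta\in[-\tau,0]$, the initial segment
$x_{t_0}=\xi$ is bounded and $\mathcal{F}_{t_0}$-measurable, and the input $u$
is deterministic and locally essentially bounded.

Let $\mathbf{C}^{2,1}$ be the class of nonnegative functions $V(t,x,i)$ on
$[-\tau,\infty)\times\mathbf{R}^n\times\mathbf{S}$ that are $C^1$ in $t$ and
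$C^2$ in $x$. For such $V$ set
\[
\mathcal{L}_V(t,x_t,i)=V_t+V_xf+\tfrac12\mathrm{trace}(g^{\mathrm T}V_{xx}g)
+\sum_{j}\gamma_{ij}V(t,x(t),j),
\]
where the derivatives of $V$ are taken at $(t,x(t),i)$ and $f,g$ at
$(t,x_t,i,u(t))$. As in \cite{ZL16}, the data are assumed to be regular enough
for a unique continuous solution to exist for all $t\geq t_0$ and for the
generalized It\^o formula \cite{MY06} to apply in expectation. That is,
\begin{equation}
y(t):=\E\{V(t,x(t),r(t))\}
=y(t_0)+\int_{t_0}^{t}\E\{\mathcal{L}_V(s,x_s,r(s))\}\,\dd s,
\quad t\geq t_0. \label{ito}
\end{equation}
The same expectation defines $y$ on $[t_0-\tau,t_0]$.

\begin{definition}
The SFDE (\ref{sys}) is $p$th moment input-to-state stable (ISS) if there are
$\sigma\in\mathcal{KL}$ and $\gamma_1\in\mathcal{K}$ such that, for all $\xi$,
all bounded $u$ and all $t\geq t_0\geq0$,
\[
\E\{|x(t)|^p\}\leq\sigma(\E\{\Vert\xi\Vert^p\},t-t_0)
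+\gamma_1(\Vert u\Vert_{[t_0,t]}).
\]
It is $p$th moment integral ISS (iISS) if this holds for all $u$ with
$\Vert u\Vert_{[t_0,t]}$ replaced by $\int_{t_0}^t\gamma_2(|u(s)|)\dd s$ for
some $\gamma_2\in\mathcal{K}$. It is $p$th moment globally uniformly
asymptotically stable (GUAS) if the estimate holds for $u\equiv0$, and globally
uniformly exponentially stable (GUES) if moreover
$\sigma(s,t)=\beta s\e^{-\alpha t}$ with $\alpha,\beta>0$.
\end{definition}

The hypotheses of \cite{ZL16} involve the expressions $\E\{V(t,x(t),i)\}$ and
$\E\{\mathcal{L}_V(t,x_t,i)\}$, and $\mathcal{L}_V(t,x_t,i)$ is defined there
by conditioning on $r(t)=i$. Accordingly, we take $i$ to be the current mode
and understand these expressions as
\begin{equation}
v_i(t)=\E\{V(t,x(t),i)\mid r(t)=i\},\qquad
\ell_i(t)=\E\{\mathcal{L}_V(t,x_t,i)\mid r(t)=i\}, \label{mode}
\end{equation}
where $i$ runs over the modes of positive probability at time $t$. The
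conditioning in (\ref{mode}) is not displayed in \cite{ZL16}; Section
\ref{sec5} shows that it cannot simply be omitted. By (\ref{ito}),
\begin{equation}
y(t)=\sum_i\mathbb{P}\{r(t)=i\}\,v_i(t),\qquad
\dot y(t)=\sum_i\mathbb{P}\{r(t)=i\}\,\ell_i(t), \label{avg}
\end{equation}
the latter for almost every $t\geq t_0$. In particular,
$\min_iv_i\leq y\leq\max_iv_i$.

\subsection{USF and a Small-Gain Estimate}

\begin{definition}
\cite{Zhou16,ZE16} A continuous $\mu:J\to\mathbf{R}$ is a uniformly stable
function (USF) if there are $\varepsilon>0$ and $\delta\geq0$ with
$\int_a^b\mu\leq-\varepsilon(b-a)+\delta$ for all $b\geq a\geq0$. Its uniform
convergence set and its overshoot are
\[
\Omega_\mu=\Big\{T>0:\sup_{t\in J}\int_t^{t+T}\mu<0\Big\},\qquad
\varphi_\mu(T)=\sup_{t\in J}\max_{0\leq\theta\leq T}\int_t^{t+\theta}\mu
\ \in[0,\delta].
\]
\end{definition}

Let $\mu$ be a USF, and let $T\in\Omega_\mu$, $q\in\mathcal{K}_\infty$ and
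$\rho\in(0,1)$ satisfy the gain condition of \cite{ZL16},
\begin{equation}
q(s)\geq\frac{\e^{\varphi_\mu(T)}}{\rho}\,s,\quad s\geq0. \label{qs}
\end{equation}
Fix $\lambda>0$ so small that $\int_t^{t+T}(\mu+\lambda)\leq0$ for all
$t\in J$ and $\kappa:=\rho\e^{\lambda(T+\tau)}<1$. Put
$K=\e^{\varphi_\mu(T)+\lambda T}\geq1$ and $C=K/(1-\kappa)$. Then
\begin{equation}
\exp\int_a^b(\mu+\lambda)\leq K\quad(b\geq a\geq0),\qquad
q(s)\geq\frac{K\e^{\lambda\tau}}{\kappa}\,s. \label{K}
\end{equation}
For the first inequality, cut $[a,b]$ into blocks of length $T$, whose
integrals are nonpositive, and a shorter remainder, whose integral is at most
$\varphi_\mu(T)+\lambda T$. The second inequality is (\ref{qs}) rewritten.

\begin{lemma}
\label{lem}Let $t\geq t_0\geq0$ and $Y,W\geq0$, and let $\pi\geq0$ be
integrable on $[t_0,t]$ with integral $\Pi$. Let $y:[t_0-\tau,t]\to J$ be at
most $Y$ on $[t_0-\tau,t_0]$ and absolutely continuous on $[t_0,t]$. Suppose
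that $\dot y(s)\leq\mu(s)y(s)+\pi(s)$ for almost every $s\in[t_0,t]$ at which
\begin{equation}
y(s)\geq W\quad\text{and}\quad y(s+\theta)\leq q(y(s)),\;
\forall\theta\in[-\tau,0]. \label{raz}
\end{equation}
Then $y(t)\leq C\big(Y\e^{-\lambda(t-t_0)}+W+\Pi\big)$.
\end{lemma}

\begin{proof}
Define
\[
z(s)=\e^{-\lambda(t-s)}y(s),\qquad Z=\sup_{[t_0-\tau,t]}z<\infty,\qquad
c=Y\e^{-\lambda(t-t_0)}+W+\frac{\kappa Z}{K}.
\]
Then $z\leq c$ on $[t_0-\tau,t_0]$. Wherever $z(s)>c$, condition (\ref{raz})
holds, because $y(s)\geq z(s)>W$ and, by $Z\leq Kz(s)/\kappa$ and (\ref{K}),
\[
y(s+\theta)\leq\e^{\lambda\tau}\e^{\lambda(t-s)}Z
\leq\frac{K\e^{\lambda\tau}}{\kappa}\,y(s)\leq q(y(s)).
\]
Hence $\dot z\leq(\mu+\lambda)z+\pi$ almost everywhere on $\{z>c\}$. If
$z(b)>c$, let $a\in[t_0,b)$ be the last time before $b$ at which $z=c$. Using
the integrating factor on $[a,b]$ and then (\ref{K}), we get
\[
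z(b)\leq c\,\e^{\int_a^b(\mu+\lambda)}
+\int_a^b\e^{\int_s^b(\mu+\lambda)}\pi(s)\,\dd s\leq K(c+\Pi).
\]
The bound $z(b)\leq K(c+\Pi)$ is trivial if $z(b)\leq c$. Therefore
\[
Z\leq K(c+\Pi)=K\big(Y\e^{-\lambda(t-t_0)}+W+\Pi\big)+\kappa Z.
\]
Since $\kappa<1$ and $y(t)=z(t)\leq Z$, the claim follows.
\end{proof}

\section{\label{sec3}Razumikhin-Type Stability Theorems}

We begin with the main theorem, \cite[Theorem 1]{ZL16}.

\begin{theorem}
\label{th1}(Razumikhin Theorem for ISS) Let $V\in\mathbf{C}^{2,1}$,
$\alpha_1\in\mathcal{VK}_\infty$, $\alpha_2\in\mathcal{CK}_\infty$ and
$q,\varpi\in\mathcal{K}_\infty$. Let $\mu$ be a USF, and let (\ref{qs}) hold
for some $T\in\Omega_\mu$ and $\rho\in(0,1)$. Assume that
\begin{itemize}
\item[$(\mathrm A_1)$] $\alpha_1(|x|^p)\leq V(t,x,i)\leq\alpha_2(|x|^p)$ for
all $(t,x,i)$;
\item[$(\mathrm B_1)$] along every solution, $\ell_i(t)\leq\mu(t)v_i(t)$ for
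all $i$ whenever
\[
\max_iv_i(t)\geq\max\Big\{\varpi(|u(t)|),\,
q^{-1}\big(\min_iv_i(t+\theta)\big)\Big\},\quad\forall\theta\in[-\tau,0].
\]
\end{itemize}
Then the SFDE (\ref{sys}) is $p$th moment ISS, with
\begin{equation}
\sigma(s,t)=\alpha_1^{-1}\big(C\alpha_2(s)\e^{-\lambda t}\big),\qquad
\gamma_1(s)=\alpha_1^{-1}\big(C\varpi(s)\big). \label{gains}
\end{equation}
\end{theorem}

\begin{proof}
Fix $t\geq t_0$, and put $Y=\alpha_2(\E\{\Vert\xi\Vert^p\})$ and
$W=\varpi(\Vert u\Vert_{[t_0,t]})$. By $(\mathrm A_1)$ and Jensen's inequality,
\begin{equation}
y\leq Y\ \text{ on }[t_0-\tau,t_0],\qquad\alpha_1(\E\{|x(t)|^p\})\leq y(t).
\label{jensen}
\end{equation}
Since $\min_iv_i\leq y\leq\max_iv_i$, condition (\ref{raz}) implies the premise
of $(\mathrm B_1)$ at time $s$. By (\ref{avg}), $\dot y(s)\leq\mu(s)y(s)$ for
almost every such $s$. Lemma \ref{lem} with $\pi=0$ now gives
\[
\alpha_1(\E\{|x(t)|^p\})\leq CY\e^{-\lambda(t-t_0)}+CW.
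\]
The function $\alpha_1^{-1}$ is concave and vanishes at $0$, so it is
subadditive. Applying it gives (\ref{gains}).
\end{proof}

The term $\pi$ in Lemma \ref{lem} yields the integral version,
\cite[Theorem 2]{ZL16}.

\begin{theorem}
\label{th2}(Razumikhin Theorem for iISS) In Theorem \ref{th1}, replace
$(\mathrm B_1)$ by
\begin{itemize}
\item[$(\mathrm B_2)$] along every solution,
$\ell_i(t)\leq\mu(t)v_i(t)+\varpi(|u(t)|)$ for all $i$ whenever
$\min_iv_i(t+\theta)\leq q(\max_iv_i(t))$ for all $\theta\in[-\tau,0]$.
\end{itemize}
Then the SFDE (\ref{sys}) is $p$th moment iISS, with $\sigma$ as in
(\ref{gains}), $\gamma_1(s)=\alpha_1^{-1}(Cs)$ and $\gamma_2=\varpi$.
\end{theorem}

\begin{proof}
Repeat the preceding proof with $W=0$ and $\pi(s)=\varpi(|u(s)|)$.
\end{proof}

Both proofs treat one input at a time. Taking $u\equiv0$, we read off the
following from (\ref{gains}).

\begin{corollary}
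\label{cor1}(Razumikhin Theorem for GUAS) If the hypotheses of Theorem
\ref{th1} hold for $u\equiv0$, then the SFDE (\ref{sys}) is $p$th moment GUAS.
If moreover $\alpha_j(s)=\beta_js^{\beta_0}$, $j=1,2$, then it is $p$th moment
GUES, with
$\sigma(s,t)=(C\beta_2/\beta_1)^{1/\beta_0}s\,\e^{-\lambda t/\beta_0}$.
\end{corollary}

No condition on $\mu$, $q$ or $\tau$ has been added to those of \cite{ZL16}.
In particular, $\mu$ may be unbounded in both directions. The comparison
principle \cite[Lemma 2]{ZL16} works with a moving threshold and returns a
bound that still contains $y(t-T)$ and that threshold. Lemma \ref{lem} works
with a constant level and returns the final estimate for every $t\geq t_0$.

We also note that $(\mathrm B_1)$ was used only through its consequence
\[
\E\{\mathcal{L}_V(t,x_t,r(t))\}\leq\mu(t)y(t)\quad\text{if}\quad
y(t)\geq\max\{\varpi(|u(t)|),q^{-1}(y(t+\theta))\},\;\forall\theta\in[-\tau,0].
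\]
Theorem \ref{th1} therefore holds under this weaker condition, which is the
hypothesis of \cite{ZL16} with the random mode substituted for $i$. It thus
also holds when the extrema over $i$ are placed inside the expectations, as in
\cite{MY06}, with the drift condition
$\E\{\max_i(\mathcal{L}_V-\mu V)\}\leq0$. Without switching, all readings
coincide, and we obtain \cite[Corollary 2]{ZL16}.

\section{\label{sec4}Krasovskii-Type Stability Theorems}

Lemma \ref{lem} also gives \cite[Theorems 3 and 4]{ZL16}. In this section
$V(t,\phi,i)$ is a continuous nonnegative functional and $\mathcal{L}_V$ is its
infinitesimal generator along (\ref{sys}). Formulas (\ref{ito})--(\ref{avg})
are taken with $V(t,x_t,\cdot)$ in place of $V(t,x(t),\cdot)$.

\begin{theorem}
\label{th3}(Krasovskii Theorem for ISS and iISS) Let $\mu$ be a USF, and let
$\alpha_1(|\phi(0)|^p)\leq V(t,\phi,i)\leq\alpha_2(\Vert\phi\Vert^p)$ with
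$\alpha_1\in\mathcal{VK}_\infty$ and $\alpha_2\in\mathcal{CK}_\infty$. Then the
SFDE (\ref{sys}) is
\begin{enumerate}
\item $p$th moment ISS if, for some $\varpi\in\mathcal{K}_\infty$,
$\ell_i(t)\leq\mu(t)v_i(t)$ for all $i$ whenever
$\max_iv_i(t)\geq\varpi(|u(t)|)$;
\item $p$th moment iISS if, for some $\varpi_1,\varpi_2\in\mathcal{K}$ and all
$i$ and $t$,
\[
\ell_i(t)\leq\big(\mu(t)+\varpi_1(|u(t)|)\big)v_i(t)+\varpi_2(|u(t)|).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take $T>\delta/\varepsilon$, $\rho=1/2$ and $q(s)=2\e^{\delta}s$. Then
$T\in\Omega_\mu$ and (\ref{qs}) holds. Extend $y$ to $[t_0-\tau,t_0]$ by the
constant $y(t_0)$, so that (\ref{jensen}) remains valid. Item 1 follows exactly
as Theorem \ref{th1}.

For Item 2, put $\gamma_2=\varpi_1+\varpi_2$ and
$I(s)=\int_{t_0}^s\gamma_2(|u|)$. By (\ref{avg}), the function $h=\e^{-I}y$
satisfies $\dot h\leq\mu h+\gamma_2(|u|)$ almost everywhere. With
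$A=Y\e^{-\lambda(t-t_0)}$ and $I=I(t)$, Lemma \ref{lem} applied to $h$ gives
\[
y(t)\leq C\e^{I}(A+I)\leq C(A+A^2)+C\big((\e^{I}-1)^2+I\e^{I}\big).
\]
The first term is a $\mathcal{KL}$-function of
$(\E\{\Vert\xi\Vert^p\},t-t_0)$ and the second is a $\mathcal{K}$-function of
$I$. It remains to use (\ref{jensen}) and apply $\alpha_1^{-1}$.
\end{proof}

\section{\label{sec5}An Example on the Mode Index}

By the \emph{frozen reading} we mean that the conditioning in (\ref{mode}) is
omitted. Then (\ref{avg}) fails in general, since $x_t$ and $r(t)$ are
dependent. The following example shows that Theorems \ref{th1} and \ref{th2}
and Corollary \ref{cor1} become false. This happens for a scalar linear
autonomous system, a constant $\mu$ and any prescribed linear $q$.

\medskip\noindent\textbf{Example 1}: Let $p=2$, $q(s)=q_0s$ with $q_0>1$,
$k=16(q_0+1)$, and
\[
\Gamma=\begin{bmatrix}-1&1&0\\ 1&-2&1\\ 1&0&-1\end{bmatrix},\qquad
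a_1=1-\frac1k-\frac1{k^2},\quad a_2=-k,\quad a_3=-(q_0+1)k.
\]
The chain is irreducible with stationary law $(\frac12,\frac14,\frac14)$, so we
can fix $\tau$ with $(\e^{\tau\Gamma})_{j3}\geq\frac15$ for all $j$. Consider
\begin{equation}
\dd x(t)=\tfrac12a_{r(t)}x(t)\,\dd t+\mathbf{1}_{\{r(t)=3\}}x(t-\tau)\,\dd w(t),
\label{ex}
\end{equation}
and write $m(t)=\E\{x^2(t)\}$. For any function $U(x,i)=d_ix^2$ we have
\begin{equation}
\mathcal{L}_U(t,x_t,i)=b_ix^2(t)+\mathbf{1}_{\{i=3\}}d_3x^2(t-\tau),\qquad
b_i=a_id_i+\sum_j\gamma_{ij}d_j. \label{LU}
\end{equation}

We first verify the frozen hypotheses. Let $V$ be given by $d=(k,1,1)$, so that
$b=(-1/k,\,-1,\,-1-q_0k)$. Condition $(\mathrm A_1)$ holds with
$\alpha_1(s)=s$ and $\alpha_2(s)=ks$. Take $\mu\equiv-1/k^2$. Then
$\varphi_\mu\equiv0$, and (\ref{qs}) holds with $\rho=1/q_0$. For $i=1,2$ we
have $\mathcal{L}_V\leq\mu V$ pointwise. The frozen premise of $(\mathrm B_1)$
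or $(\mathrm B_2)$ implies $m(t-\tau)\leq q_0k\,m(t)$, and then
\[
\E\{\mathcal{L}_V(t,x_t,3)\}=-(1+q_0k)m(t)+m(t-\tau)\leq-m(t)
\leq\mu\,\E\{V(x(t),3)\}.
\]
So both frozen conditions hold. The computation is valid for every
square-integrable random segment, and not only along solutions.

We next show that (\ref{ex}) is not mean-square GUAS. Take $t_0=0$,
$\xi\equiv1$, and let $U$ be given by
\[
d=\Big(1,\ \frac1{k+2},\ \frac1{(q_0+1)k+1}\Big).
\]
Now $b_1=-\frac{2}{k(k+2)}-\frac1{k^2}\geq-\frac3{k^2}$, $b_2=d_3>0$ and
$b_3=0$. Since $k>32$, we also have $d_3=(k^2/16+1)^{-1}\geq15/k^2$. For
$t\geq\tau$, the Markov property and the independence of $r$ and $w$ give
\[
\E\{\mathbf{1}_{\{r(t)=3\}}x^2(t-\tau)\}
=\E\{(\e^{\tau\Gamma})_{r(t-\tau),3}\,x^2(t-\tau)\}\geq\tfrac15m(t-\tau).
\]
By (\ref{LU}),
$\E\{\mathcal{L}_U(t,x_t,r(t))\}\geq\frac3{k^2}(m(t-\tau)-m(t))$. Hence
\[
F(t)=\E\{U(x(t),r(t))\}+\frac3{k^2}\int_{t-\tau}^tm(s)\,\dd s
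\]
is nondecreasing on $[\tau,\infty)$. Moreover $F(\tau)>0$, because $m$ is
continuous and $m(0)=1$. If $m(t)$ tended to $0$, so would $F(t)$, which is
impossible. Thus (\ref{ex}) is not mean-square GUAS, ISS or iISS.

\medskip
The example uses a mode-dependent $V$. For a common $V$, the frozen reading can
also be handled by Lemma \ref{lem}.

\begin{corollary}
Let the data be as in Theorem \ref{th1}, with $V$ independent of $i$. Assume
$(\mathrm A_1)$, and assume the frozen form of $(\mathrm B_1)$ for every
$\mathcal{F}_t$-measurable random segment in place of $x_t$ for which the
expectations exist. Let the standing assumptions of Section \ref{sec2} hold
also when $r$ is replaced by a fixed right-continuous step function. Then the
SFDE (\ref{sys}) is $p$th moment ISS with the functions (\ref{gains}).
\end{corollary}

\begin{proof}
The increments of $w$ after $t_0$ are independent of $(\xi,r)$. Conditionally
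on $(\xi,r)$, therefore, $x$ solves (\ref{sys}) with a fixed initial segment
and a fixed switching signal. Let $\bar y(s)$ be the mean of $V(s,x(s))$ for
this system. Since $\sum_j\gamma_{ij}V=0$, its derivative is the mean of
$\mathcal{L}_V(s,x_s,i)$ at the nonrandom index $i=r(s)$. The frozen condition
thus supplies the hypothesis of Lemma \ref{lem}, and
\[
\bar y(t)\leq C\alpha_2(\Vert\xi\Vert^p)\e^{-\lambda(t-t_0)}
+C\varpi(\Vert u\Vert_{[t_0,t]}).
\]
Average over $(\xi,r)$ and use Jensen's inequality as in Theorem \ref{th1}.
\end{proof}

\section{\label{sec6}Conclusion}

The Razumikhin theorem of Zhou and Luo for $p$th moment ISS was derived from
one small-gain inequality for an exponentially weighted supremum, using only an
integrating factor, the It\^o formula and Jensen's inequality. The same
inequality gave the iISS, GUAS, GUES and Krasovskii-type criteria. The theorem
holds under the original gain condition when the mode index refers to the
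current state of the chain. With a frozen index and a mode-dependent Lyapunov
function, it was shown to fail.

\begin{thebibliography}{99}

\bibitem{HM09} L. Huang and X. Mao, On input-to-state stability of stochastic
retarded systems with Markovian switching, \emph{IEEE Trans. Automat. Control},
54(8) (2009), 1898--1902.

\bibitem{Mao96} X. Mao, Razumikhin-type theorems on exponential stability of
stochastic functional differential equations, \emph{Stochastic Process. Appl.},
65(2) (1996), 233--250.

\bibitem{MY06} X. Mao and C. Yuan, \emph{Stochastic Differential Equations with
Markovian Switching}, Imperial College Press, 2006.

\bibitem{MM17} F. Mazenc and M. Malisoff, Extensions of Razumikhin's theorem
and Lyapunov--Krasovskii functional constructions for time-varying systems with
delay, \emph{Automatica}, 78 (2017), 1--13.

\bibitem{PHC23} L. Pan, J. Hu and J. Cao, Razumikhin and Krasovskii stability
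of impulsive stochastic delay systems via uniformly stable function method,
\emph{Nonlinear Anal. Model. Control}, 28(6) (2023), 1161--1181.

\bibitem{PZ10} S. Peng and Y. Zhang, Some new criteria on $p$th moment
stability of stochastic functional differential equations with Markovian
switching, \emph{IEEE Trans. Automat. Control}, 55(12) (2010), 2886--2890.

\bibitem{Teel98} A. R. Teel, Connections between Razumikhin-type theorems and
the ISS nonlinear small gain theorem, \emph{IEEE Trans. Automat. Control},
43(7) (1998), 960--964.

\bibitem{WL07} Q. Wang and X. Liu, Impulsive stabilization of delay
differential systems via the Lyapunov--Razumikhin method, \emph{Appl. Math.
Lett.}, 20 (2007), 839--845.

\bibitem{Zhou16} B. Zhou, On asymptotic stability of linear time-varying
systems, \emph{Automatica}, 68 (2016), 266--276.

\bibitem{ZE16} B. Zhou and A. V. Egorov, Razumikhin and Krasovskii stability
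theorems for time-varying time-delay systems, \emph{Automatica}, 71 (2016),
281--291.

\bibitem{ZL16} B. Zhou and W. Luo, Improved Razumikhin and Krasovskii stability
criteria for time-varying stochastic time-delay systems, arXiv:1607.02217,
2016. Statements and numbering refer to this version.

\end{thebibliography}

\end{document}
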